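\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\wM}{\widetilde M}
\newcommand{\sd}{\mathsf d}

\begin{document}

\title[Weitzenb\"ock positivity and the fundamental group]{Weitzenb\"ock positivity and the fundamental group of manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study compact manifolds whose Weitzenb\"ock operator on $q$-forms and second fundamental form are jointly positive in a stochastic sense. If such a manifold also carries a convex metric of non-positive curvature, we show that its real cohomology vanishes in every degree $p\geq q$. This removes the pinching, the restriction on the degree and one of the two positivity assumptions from theorems of Elworthy-Li-Rosenberg and de Lima, and the range of degrees is optimal. For $q=2$ no second metric is needed: the fundamental groups which occur are exactly the finitely generated virtually free groups. Both results rest on a Bochner theorem with coefficients in Banach representations of small exponential growth.
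\end{abstract}

\maketitle

\section{Introduction}\label{intro}

By Myers' theorem, a closed manifold with positive Ricci curvature has finite fundamental group. Bochner's method only gives the vanishing of a Betti number, but it works for forms of any degree $q$. One may therefore ask what replaces Myers' theorem when $q\geq 2$. Elworthy, Li and Rosenberg \cite{ELR} gave partial answers in the form of exclusion principles: a closed manifold with suitably positive Weitzenb\"ock operators admits no sufficiently pinched metric of negative curvature. De Lima \cite{dL} took up the question for manifolds with boundary. Both papers work with $L^2$ harmonic forms on the universal cover, and this is why they need pinching. Here we remove the pinching in all degrees and determine the possible fundamental groups when $q=2$.

We follow the notation of \cite{dL}. A compact $\partial$-manifold is a compact connected smooth manifold $M$ of dimension $n$ whose boundary may be empty. We always take $1\leq q\leq n-1$. Given a metric, write the Hodge Laplacian on $q$-forms as
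\[
\Delta_q=\nabla^*\nabla+R_q,
\]
and let $r_{(q)}(x)$ be the least eigenvalue of $R_q(x)$. The principal curvatures of $\partial M$ are the eigenvalues of $-\nabla\nu$, where $\nu$ is the inward unit normal, and $\rho_{(q)}$ is the sum of the $q$ smallest ones. The boundary is convex if $\rho_{(1)}\geq 0$ and $q$-convex if $\rho_{(q)}>0$.

Let $x^t$ be reflecting Brownian motion on $M$, with boundary local time $l^t$. A pair of continuous functions $\alpha:M\to\R$, $\beta:\partial M\to\R$ is \emph{strongly stochastically positive} (s.s.p.) if
\begin{equation}\label{ssp}
\limsup_{t\to+\infty}\frac1t\sup_{x^0\in M}\log\mathbb E_{x^0}\exp\left(-\frac12\int_0^t\alpha(x^s)ds-\int_0^t\beta(x^s)dl^s\right)<0.
\end{equation}
As recalled in Proposition \ref{ground}, this is equivalent to the positivity of
\begin{equation}\label{lambda}
\lambda(\alpha,\beta)=\inf_{\|u\|_{L^2}=1}\left(\int_M\left(|\nabla u|^2+\alpha u^2\right)+\int_{\partial M}\beta u^2\right).
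\end{equation}
It holds if $\alpha>0$ and $\beta\geq0$, but it allows both functions to change sign.

Throughout, $\Gamma=\pi_1(M)$, and $|\gamma|$ is the word length for a fixed finite generating set. An \emph{isometric module} is a Banach space on which $\Gamma$ acts by linear isometries. We regard it as a local coefficient system on $M$.

\begin{theorem}\label{main1}
Let $M$ be a compact $\partial$-manifold with $H^p(M;\R)\neq0$ or, more generally, with $H^p(M;V)\neq 0$ for some isometric module $V$. Assume that $M$ carries a metric of non-positive sectional curvature whose boundary has at most one negative principal curvature at each point. Then there is no $q\leq p$ for which $M$ carries a metric with $(r_{(q)},\rho_{(q)})$ s.s.p.
\end{theorem}

The condition on the boundary holds if it is convex or $2$-convex. In degree two we obtain a full analogue of Myers' theorem.

\begin{theorem}\label{main2}
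If a compact $\partial$-manifold carries a metric with $(r_{(2)},\rho_{(2)})$ s.s.p., then its fundamental group is virtually free. Conversely, every finitely generated virtually free group is the fundamental group of a closed manifold with $R_2>0$, and also of a compact manifold with $R_2>0$ and non-empty totally geodesic boundary.
\end{theorem}

\begin{remark}\label{compare}
Theorem 1.1 of \cite{dL}, which is modelled on \cite[Corollary 2.1]{ELR}, assumes that $H^p(M;\R)\neq0$, that $\Gamma$ is infinite, that $2\leq p<(n-1)/2$, and that $M$ has a convex metric with $-1\leq K_{\rm sec}<-p^2/(n-p-1)^2$. It excludes metrics for which the two pairs $(r_{(p\pm1)},\rho_{(p-1)})$ are both s.s.p. It is thus contained in the case $q=p-1$ of Theorem \ref{main1}. Likewise, Theorem \ref{main2} contains Theorems 2.3 and 2.4 of \cite{ELR}, which concern closed pinched manifolds and certain products.
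\end{remark}

\begin{remark}\label{handle}
Theorem 1.2 of \cite{dL} asserts that, for nonamenable $\Gamma$, a convex and sufficiently pinched metric of negative curvature excludes metrics with $(r_{(2)},\rho_{(2)})$ s.s.p. This needs a correction. The orientable handlebody of genus two and dimension $n\geq4$ has a convex hyperbolic metric, as a smooth convex neighborhood of the convex core of a classical Schottky quotient. It also has a metric with $R_2>0$ and totally geodesic boundary. To see this, remove from $\mathbb S^n$ four small balls centered on the equator, join the resulting spheres in pairs by the necks of Proposition \ref{neck}, compatibly with the reflection in the equator, and keep the upper half. The $L^2$ vanishing result \cite[Proposition 3.3]{dL} fails in this example, since a nonabelian free group has positive first $L^2$ Betti number, and we make no use of it. By Theorem \ref{main2}, the assertion becomes true, with no negatively curved metric at all, once ``nonamenable'' is replaced by ``not virtually free''.
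\end{remark}

In \cite[Theorem 1.3 and Remark 1.5]{dL} the obstruction for $q=2$ is stated for products of a closed hyperbolic manifold with a disk, and the case of non-positive curvature is left as a question. We answer it in all degrees. The answer also shows that the range $q\leq p$ in Theorem \ref{main1} is optimal.

\begin{theorem}\label{product}
Let $X$ be a closed non-positively curved manifold of dimension $l$. Then $X\times\mathbb D^m$ carries a metric with $(r_{(q)},\rho_{(q)})$ s.s.p.\ if and only if $q>l$.
\end{theorem}

\begin{proof}
The product of $X$ with a Euclidean disk of radius $\tau$ is convex and non-positively curved, and $H^l(X;V)\neq0$ for the orientation module $V$. Hence Theorem \ref{main1} excludes $q\leq l$. If $q>l$, the same product metric has $\rho_{(q)}=(q-l)/\tau$ and $r_{(q)}\geq -C$, with $C$ independent of $\tau$. By scaling, functions on the disk satisfy $\int|\nabla u|^2+\tau^{-1}\int_\partial u^2\geq c\tau^{-2}\int u^2$ for some $c>0$. Thus $\lambda(r_{(q)},\rho_{(q)})\geq c\tau^{-2}-C$, which is positive for small $\tau$.
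\end{proof}

\begin{remark}\label{convexity}
It is also asked in \cite[Remark 1.1]{dL} whether convexity can be relaxed. Theorem \ref{main1} allows a $2$-convex boundary, and it would be false for a $3$-convex one. Indeed, for $m\geq2$ a thin tube around a round $2$-sphere in $\mathbb H^{m+2}$ is $3$-convex and diffeomorphic to $\mathbb S^2\times\mathbb D^m$, so it has $H^2\neq0$. Yet the product of $\mathbb S^2$ with a hemisphere has $(r_{(1)},\rho_{(1)})$ s.s.p.
\end{remark}

The method gives information for arbitrary fundamental groups too. Let $f:M\to B\Gamma$ be the classifying map and $V$ an isometric module. We call a class in $H^k(\Gamma;V)$ \emph{subexponential} if, for every $\epsilon>0$, it is represented by a homogeneous cocycle $c:\Gamma^{k+1}\to V$ with
\[
\|c(\gamma_0,\dots,\gamma_k)\|\leq C_\epsilon\, e^{\epsilon\max_i|\gamma_i|}.
\]
Let $\mathcal S^*(\Gamma)\subset H^*(\Gamma;\R)$ be the subalgebra generated by the subexponential classes together with all of $H^2(\Gamma;\R)$.

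\begin{theorem}\label{main3}
If a compact $\partial$-manifold $M$ carries a metric with $(r_{(q)},\rho_{(q)})$ s.s.p., then $f^*:\mathcal S^p(\Gamma)\to H^p(M;\R)$ vanishes for every $p\geq q$.
\end{theorem}

\begin{corollary}\label{simplicial}
The conclusion of Theorem \ref{product} also holds if $X$ is a closed oriented manifold with positive simplicial volume, or a closed symplectic manifold whose symplectic form is exact on the universal cover.
\end{corollary}

\begin{proof}
In the first case a generator of $H^l(X;\R)$ comes from a bounded class of $\Gamma$ \cite{Gr}. In the second it comes from a power of a class in $H^2(\Gamma;\R)$. So Theorem \ref{main3} excludes $q\leq l$. The construction for $q>l$ did not use the sign of the curvature of $X$.
\end{proof}

\begin{remark}\label{pic}
In even dimensions, positive isotropic curvature implies $R_2>0$ \cite{MW}. Hence an even-dimensional compact $\partial$-manifold with positive isotropic curvature and $\rho_{(2)}\geq 0$ has virtually free fundamental group. For closed manifolds this was conjectured by Gromov, and it is now part of a classification which also covers odd dimensions; see \cite{BT,CW} and the references there. Those results rely on Ricci flow and minimal spheres, and they need the pointwise condition on isotropic planes.
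\end{remark}

\begin{remark}\label{psc}
The trace of $R_q$ is a positive multiple of the scalar curvature. It was recently proved that a closed oriented manifold of positive scalar curvature is rationally inessential \cite{O}; see also \cite{MWXYZ}. When $M$ is closed and oriented, $R_q>0$ pointwise and $p=n$, this gives Theorem \ref{main3} for all classes. Scalar curvature does not detect the remaining cases. For instance, if $m\geq 2$ then every $X\times\mathbb D^m$ has a convex metric of positive scalar curvature.
\end{remark}

\begin{remark}\label{open}
One would like Theorem \ref{main1} to hold for every aspherical $M$. This is true for $q=2$ by Theorem \ref{main2}. With real coefficients it is true for all $q$ when the Dehn functions of $\Gamma$ in all dimensions are polynomially bounded, by Theorem \ref{main3} and \cite{JR}. We have not been able to decide it for $q\geq3$ and arbitrary $\Gamma$.
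\end{remark}

The idea of controlling bounded forms on covers by stochastic positivity is due to Elworthy, Li and Rosenberg \cite{ER,ELR}, and the boundary term is the one identified in \cite{dL}. In Section \ref{banach} we turn this control into a vanishing theorem with Banach coefficients. Section \ref{shift} carries the vanishing to higher degrees, and Section \ref{proofs} proves the obstructions stated above. The analytic input is postponed to Section \ref{analysis}, which ends with the examples for Theorem \ref{main2}.

\section{From stochastic positivity to Banach coefficients}\label{banach}

Lift the metric of $M$ to the universal cover $\wM$. Choose a smooth compactly supported $\chi\geq0$ on $\wM$ whose translates sum to $1$, and set
\[
\sd(x)=\sum_{\gamma\in\Gamma}|\gamma|\,\chi(\gamma^{-1}x).
\]
On each compact set the functions $\sd\circ\gamma-|\gamma|$ and their derivatives are bounded independently of $\gamma$. In particular, $\sd$ is proper and its derivatives of positive order are bounded. For $\epsilon>0$, let $\mathcal E^j_\epsilon$ be the Fr\'echet space of smooth $j$-forms $\omega$ on $\wM$ for which all the seminorms $\sup e^{-\epsilon\sd}|\nabla^k\omega|$, $k\geq0$, are finite. No boundary condition is imposed. This space is preserved by $\Gamma$. The following result is proved in Subsection \ref{poisson}.

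\begin{proposition}\label{primitive}
If $(r_{(q)},\rho_{(q)})$ is s.s.p., then for some $\epsilon>0$ there is a continuous linear $\Gamma$-equivariant map $S:\mathcal E^q_\epsilon\cap\ker d\to\mathcal E^{q-1}_\epsilon$ with $dS\omega=\omega$.
\end{proposition}

Fix a smooth triangulation of $M$, order its vertices and lift it to $\wM$. For a $\Gamma$-module $V$, the groups $H^*(M;V)$ are computed by the complex $(C^*(M;V),\delta)$ of equivariant $V$-valued simplicial cochains on $\wM$. Choosing one lift of each simplex identifies $C^j(M;V)$ with a finite power of $V$.

We use Whitney's map $W$ from real cochains to smooth forms on $\wM$, built from an invariant smooth partition of unity subordinate to the open stars \cite[Chapter IV, \S27]{W}. It is linear and equivariant, and it sends the cochain dual to a simplex to a form supported in the star of that simplex. It satisfies $dW=W\delta$ and $\int_\sigma Wz=z(\sigma)$.

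A Banach space $V$ with a linear action of $\Gamma$ is a \emph{module of exponent $\epsilon$} if $\|\gamma v\|\leq e^{\epsilon|\gamma|}\|v\|$ for all $\gamma$ and $v$.

\begin{theorem}\label{bochner}
If $(r_{(q)},\rho_{(q)})$ is s.s.p., then there is $\epsilon>0$ such that $H^q(M;V)=0$ for every module $V$ of exponent $\epsilon$. In particular, this holds for every isometric module.
\end{theorem}

\begin{proof}
Take $\epsilon$ and $S$ from Proposition \ref{primitive}, and let $z\in C^q(M;V)$ be a cocycle. For $\ell\in V^*$ we have $|\ell(z(\gamma\sigma))|\leq e^{\epsilon|\gamma|}\|\ell\|\|z(\sigma)\|$. Hence $\ell\mapsto W(\ell\circ z)$ is a continuous linear map $V^*\to\mathcal E^q_\epsilon\cap\ker d$. For each $(q-1)$-simplex $\sigma$, the formula
\[
y(\sigma)(\ell)=\int_\sigma SW(\ell\circ z)
\]
therefore defines an element $y(\sigma)\in V^{**}$. Since $S$, $W$ and $z$ are equivariant, $y(\gamma\sigma)(\ell)=y(\sigma)(\ell\circ\gamma)$. Thus $y\in C^{q-1}(M;V^{**})$, and $\delta y=z$ by Stokes' theorem.

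We have shown that $H^q(M;V)\to H^q(M;V^{**})$ is zero. The same applies to the module $V^{**}$, which is an equivariant retract of its own bidual, so $H^q(M;V^{**})=0$. Now $C^*(M;V^{**})$ is the bidual of $C^*(M;V)$. Hence the second adjoint of $\delta:C^{q-1}(M;V)\to C^q(M;V)$ has closed range, and by the closed range theorem so does $\delta$. A continuous functional which annihilates the range of $\delta$ also annihilates $z=\delta^{**}y$. By Hahn-Banach, $z$ lies in that range.
\end{proof}

\section{Vanishing in higher degrees}\label{shift}

We pass from degree $q$ to higher degrees by dimension shifting. The intermediate modules are not isometric, and this is why we allowed a positive exponent in Theorem \ref{bochner}.

\begin{proposition}\label{shifting}
Assume that $(r_{(q)},\rho_{(q)})$ is s.s.p. Let $V$ be an isometric module, let $c\in H^k(\Gamma;V)$ be subexponential and let $\eta\in H^j(M;\R)$. If $j\leq q\leq j+k$, then $\eta\cup f^*c=0$.
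\end{proposition}

\begin{proof}
Take $\epsilon$ from Theorem \ref{bochner}. Let $F^i$ be the Banach space of maps $\phi:\Gamma^{i+1}\to V$, not necessarily equivariant, with
\[
\|\phi\|=\sup e^{-\epsilon\max_a|\gamma_a|}\|\phi(\gamma_0,\dots,\gamma_i)\|<\infty.
\]
The action $(\gamma\phi)(\gamma_0,\dots,\gamma_i)=\gamma\phi(\gamma^{-1}\gamma_0,\dots,\gamma^{-1}\gamma_i)$ has exponent $\epsilon$. The homogeneous coboundary $F^i\to F^{i+1}$ is bounded and equivariant, so its kernel $Z^i$ is again a module of exponent $\epsilon$. Note that $Z^0=V$. Any $\phi\in Z^{i+1}$ is the coboundary of $\phi(1,\cdot,\dots,\cdot)\in F^i$. We thus have exact sequences of $\Gamma$-modules
\[
0\to Z^i\to F^i\to Z^{i+1}\to0.
\]

By assumption, $c$ is represented by an invariant element $c_0\in H^0(\Gamma;Z^k)$. The composition of the $k$ connecting homomorphisms sends $c_0$ to $\pm c$. This follows by naturality from the inclusion of $F^*$ in the complex of all maps $\Gamma^{*+1}\to V$, which is the standard acyclic resolution of $V$. Connecting homomorphisms commute with $f^*$ and, up to sign, with cup product by $\eta$. Hence $\pm\eta\cup f^*c$ is the image of $\eta\cup f^*c_0$ under
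\[
H^j(M;Z^k)\to H^{j+1}(M;Z^{k-1})\to\dots\to H^{j+k}(M;V).
\]
One of these groups is $H^q(M;Z^{j+k-q})$, which vanishes by Theorem \ref{bochner}.
\end{proof}

For classes of degree two no growth condition is needed. As in work on the Novikov conjecture \cite{CGM,HS}, we view a small multiple of such a class as the curvature of a line bundle on $\wM$. The second step of the proof is a variant of the defect diminishing argument of \cite{DGLT}.

\begin{proposition}\label{degreetwo}
Assume that $(r_{(q)},\rho_{(q)})$ is s.s.p. Then $f^*c\cup\eta=0$ for all $c\in H^2(\Gamma;\R)$ and $\eta\in H^{q-1}(M;\R)$.
\end{proposition}

\begin{proof}
Represent the two classes by invariant real cocycles $\omega$ and $\eta$ on $\wM$. Since $f$ lifts to a map from $\wM$ to a contractible space, $\omega=\delta A$ for a real $1$-cochain $A$, possibly unbounded. Let $\mathcal C^j$ be the space of bounded complex $j$-cochains on $\wM$, with the supremum norm. For $t>0$ put
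\[
(\delta_t\xi)(v_0,\dots,v_{j+1})=e^{itA(v_0,v_1)}\xi(v_1,\dots,v_{j+1})+\sum_{a\geq1}(-1)^a\xi(v_0,\dots,\widehat{v_a},\dots,v_{j+1}).
\]
Then
\begin{equation}\label{square}
(\delta_t^2\xi)(v_0,\dots,v_{j+2})=e^{itA(v_0,v_2)}\left(e^{it\omega(v_0,v_1,v_2)}-1\right)\xi(v_2,\dots,v_{j+2}),
\end{equation}
so $\|\delta_t^2\|=O(t)$.

\emph{Step 1. Let $t\to0$ along a sequence. If $\xi_t\in\mathcal C^q$ is bounded and $\|\delta_t\xi_t\|\to0$, then $\|\xi_t-\delta_t\mu_t\|\to0$ for some bounded sequence $\mu_t\in\mathcal C^{q-1}$.}

Fix a vertex $o$ and write $\gamma^*A-A=\delta\phi_\gamma$ with $\phi_\gamma(o)=0$. Then $\phi_{\gamma g}(v)=\phi_\gamma(gv)+\phi_g(v)-\phi_\gamma(go)$. Consequently, the isometries of $\ell^\infty(\Gamma;\mathbb C)$ given by $(\pi_t(g)F)(\gamma)=e^{it\phi_\gamma(go)}F(\gamma g)$ satisfy
\[
\pi_t(g)\pi_t(h)=e^{it\phi_g(ho)}\pi_t(gh).
\]
The scalar factor tends to $1$. So the space $V$ of bounded sequences in $\ell^\infty(\Gamma;\mathbb C)$, modulo null sequences, is an isometric module. For $\xi\in\mathcal C^j$ and $\sigma=(v_0,\dots,v_j)$, define $\widehat\xi(\sigma)\in\ell^\infty(\Gamma;\mathbb C)$ by $\widehat\xi(\sigma)(\gamma)=e^{it\phi_\gamma(v_0)}\xi(\gamma\sigma)$. Direct substitution gives
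\[
\widehat\xi(g\sigma)=e^{-it\phi_g(v_0)}\pi_t(g)\widehat\xi(\sigma),\qquad \widehat{\delta_t\xi}=\delta_t\widehat\xi.
\]
For fixed $g$ and $\sigma$, the scalars $e^{-it\phi_g(v_0)}$ and $e^{itA(v_0,v_1)}$ tend to $1$. Also, evaluating $\widehat\xi$ on one lift of each simplex maps $\mathcal C^j$ isometrically onto a finite power of $\ell^\infty(\Gamma;\mathbb C)$. Hence the bounded sequences in $\mathcal C^*$ modulo null sequences, with differential $(\delta_t)$, form a complex isomorphic to $C^*(M;V)$. Step 1 is the statement that $H^q(M;V)=0$, which holds by Theorem \ref{bochner}.

\emph{Step 2. There are uniformly bounded $\eta_t\in\mathcal C^{q-1}$ with $\eta_t\to\eta$ pointwise and $\|\delta_t\eta_t\|=O(t)$ as $t\to0$.}

Let $\chi_t(v)=\max\{0,1-{\rm dist}(o,v)/L_t\}$, with distances taken in the $1$-skeleton. Here $L_t\to\infty$ so slowly that the supremum of $t|A|$ over the ball of radius $L_t+1$ tends to $0$. Put $\eta_t^0(\sigma)=\chi_t(v_0)\eta(\sigma)$. Then $\eta^0_t\to\eta$ pointwise, and
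\[
(\delta_t\eta^0_t)(v_0,\dots,v_q)=\left(e^{itA(v_0,v_1)}\chi_t(v_1)-\chi_t(v_0)\right)\eta(v_1,\dots,v_q)
\]
tends to $0$ uniformly. Choose positive $\kappa_t\to0$ with $\|\delta_t\eta^0_t\|\leq\kappa_t^2$, and let $\eta_t$ minimize
\[
\xi\mapsto\|\delta_t\xi\|+\kappa_t\|\xi-\eta^0_t\|
\]
on $\mathcal C^{q-1}$. A minimizer exists because, for pointwise convergence, balls are compact and the functional is lower semicontinuous. Comparison with $\eta_t^0$ gives $\|\eta_t-\eta_t^0\|\leq\kappa_t$.

Set $m_t=\|\delta_t\eta_t\|$ and suppose that $m_t/t\to\infty$ along a sequence. By (\ref{square}), Step 1 applies to $\xi_t=\delta_t\eta_t/m_t$. Replacing $\eta_t$ by $\eta_t-m_t\mu_t$ lowers the first term of the functional from $m_t$ to $o(m_t)$, and raises the second by at most $\kappa_tm_t\|\mu_t\|=o(m_t)$. This contradicts minimality.

\emph{Step 3.} By Step 2, a subsequence of $\delta_t\eta_t/(it)$ converges pointwise to a bounded cochain $\xi$. By (\ref{square}) we have $\delta\xi=\omega\cup\eta$, and the same holds for the real part of $\xi$. Thus $f^*c\cup\eta$ is killed by the second map in the exact sequence
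\[
H^q(M;\ell^\infty(\Gamma)/\R)\to H^{q+1}(M;\R)\to H^{q+1}(M;\ell^\infty(\Gamma)).
\]
The first group vanishes by Theorem \ref{bochner}, so $f^*c\cup\eta=0$.
\end{proof}

\section{The proofs of Theorems \ref{main1}, \ref{main2} and \ref{main3}}\label{proofs}

We begin with Theorem \ref{main3}. It suffices to consider a product $c_1\cdots c_s$ of homogeneous generators of $\mathcal S^*(\Gamma)$ of total degree at least $q$. Let $i$ be the first index for which $c_1\cdots c_i$ has degree at least $q$. Then $\eta=f^*(c_1\cdots c_{i-1})$ has degree less than $q$, and we claim that $\eta\cup f^*c_i=0$. If $c_i$ is subexponential, this is Proposition \ref{shifting}. Otherwise $c_i$ has degree two, so $\eta\cup f^*c_i$ has degree $q$ or $q+1$. It then vanishes by Theorem \ref{bochner} or by Proposition \ref{degreetwo}, respectively. This proves Theorem \ref{main3}.

For Theorem \ref{main1} we need the familiar fact that straightening of simplices produces cocycles of polynomial growth; compare \cite{Gr,Me,JR}. We include the proof because of the boundary and the coefficients.

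\begin{proposition}\label{straight}
Let $M$ carry a non-positively curved metric as in Theorem \ref{main1}. Then $M$ is aspherical, and for every isometric module $V$ all classes in $H^*(\Gamma;V)$ are subexponential.
\end{proposition}

\begin{proof}
By \cite{ABB}, the length metric of a Riemannian manifold with boundary is locally ${\rm CAT}(0)$ under two conditions. The sectional curvature must be non-positive, and so must the intrinsic curvature of the boundary on those planes all of whose normal curvature vectors point outward. With our signs, these are the planes on which the second fundamental form is negative definite, and by hypothesis there are none. By the Cartan-Hadamard theorem \cite[Theorem II.4.1]{BH}, $\wM$ is ${\rm CAT}(0)$ and hence contractible.

Define singular simplices $[x_0,\dots,x_k]$ in $\wM$ inductively, as follows. If $y$ lies in the face of the standard simplex opposite to $e_0$, send $(1-t)e_0+ty$ to the point at fraction $t$ of the geodesic from $x_0$ to $[x_1,\dots,x_k](y)$. This construction is equivariant and compatible with faces. If $D$ is the diameter of $\{x_0,\dots,x_k\}$, the simplex is $C_kD$-Lipschitz. Indeed, by induction and convexity of the distance, the images of the points with parameters $(t,y)$ and $(t',y')$ are at distance at most $D|t-t'|+tC_{k-1}D|y-y'|$.

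Let $z\in C^k(M;V)$ be a cocycle. Whitney's formula defines a closed equivariant $V$-valued form $Wz$, which locally takes values in a finite-dimensional subspace. It is bounded because $V$ is isometric. Fix $o\in\wM$ and set
\[
c(\gamma_0,\dots,\gamma_k)=\int_{[\gamma_0o,\dots,\gamma_ko]}Wz.
\]
Then $\|c(\gamma_0,\dots,\gamma_k)\|\leq C(1+\max_i|\gamma_i|)^k$. By Stokes' theorem, integration of $Wz$ is a cocycle on Lipschitz singular chains. It pulls back to $z$ on simplicial chains and to $c$ on the homogeneous bar complex. These three complexes are free resolutions of $\R$ over $\R\Gamma$, and the two comparison maps preserve augmentations. Hence $c$ represents the class corresponding to $[z]$ under $H^k(\Gamma;V)\cong H^k(M;V)$.
\end{proof}

Suppose now that such an $M$ also carries a metric with $(r_{(q)},\rho_{(q)})$ s.s.p., where $q\leq p$. By Proposition \ref{straight}, every class in $H^p(M;V)$ has the form $f^*c$ with $c$ subexponential. Proposition \ref{shifting} with $\eta=1$ shows that this class is zero, which proves Theorem \ref{main1}.

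We turn to Theorem \ref{main2}. It depends on the following Banach version of the Stallings-Swan theorem. The use of level sets to relate $\ell^1$ cocycles to ends is known; see for instance \cite{Go}. The analogous statement for unitary representations is false \cite{DGLT}, which indicates why $L^2$ methods do not reach Theorem \ref{main2}.

\begin{proposition}\label{free}
Let $\Gamma$ be a finitely presented group with $H^2(\Gamma;V)=0$ for every isometric module $V$. Then $\Gamma$ is virtually free.
\end{proposition}

\begin{proof}
By Dunwoody's accessibility theorem \cite{Du}, $\Gamma$ is the fundamental group of a finite graph of groups whose edge groups are finite and whose vertex groups are finitely generated with at most one end. If all vertex groups are finite, then $\Gamma$ is virtually free \cite{KPS}. So suppose that some vertex group $G$ is one-ended.

We first check that $H^2(G;U)=0$ for every isometric $G$-module $U$. Let $V$ be the space of bounded maps $\phi:\Gamma\to U$ with $\phi(g\gamma)=g\phi(\gamma)$ for $g\in G$, on which $\Gamma$ acts by right translation. The maps supported in $G$ form a $G$-invariant direct summand isomorphic to $U$. The edge groups are finite, so their second cohomology with coefficients in $V$ vanishes. By the Mayer-Vietoris sequence, $H^2(\Gamma;V)\to H^2(G;V)$ is onto. Hence $H^2(G;V)=0$ and $H^2(G;U)=0$.

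Let $\Sigma$ be a finite generating set of $G$, and now write $|g|$ for the corresponding word length. Let $\ell^1(G)^\Sigma$ be the space of summable $1$-chains on the Cayley graph, and let $Z$ be the closure in it of the finitely supported cycles. For each $g$ choose an edge path $p_g$ from $1$ to $g$. The $2$-cocycle $gp_h-p_{gh}+p_g$ takes values in $Z$. Since $H^2(G;Z)=0$, there is a map $b:G\to\ell^1(G)^\Sigma$ with
\[
b(gh)=b(g)+gb(h),\qquad b(g)-p_g\in Z.
\]
The coboundary of the function $x\mapsto|x|$ is bounded by $1$, vanishes on $Z$ and takes the value $|g|$ on $p_g$. Therefore
\begin{equation}\label{linear}
\|b(g)\|_1\geq|g|.
\end{equation}

Let $b':G\to\ell^1(G)$ be a component of $b$, and put $F(x)=b'(x^{-1})(1)$. The cocycle identity gives $b'(g)(x)=F(g^{-1}x)-F(x)$. In terms of the sets $E_t=\{F>t\}$,
\[
\|b'(g)\|_1=\int_\R\#(gE_t\triangle E_t)\,dt.
\]
In particular, $N(t)=\sum_{s\in\Sigma}\#(sE_t\triangle E_t)$ is integrable. The triangle inequality gives $\#(gE_t\triangle E_t)\leq|g|N(t)$. Whenever $N(t)<\infty$, either $E_t$ or its complement is finite, because $G$ has one end. For such $t$, the number $\#(gE_t\triangle E_t)$ is bounded independently of $g$. By dominated convergence, $\|b'(g)\|_1/|g|\to0$ as $|g|\to\infty$. This holds for every component and $G$ is infinite, which contradicts (\ref{linear}).
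\end{proof}

A model for $B\Gamma$ is obtained from $M$ by attaching cells of dimension at least three, so $f^*:H^2(\Gamma;V)\to H^2(M;V)$ is injective. The first assertion of Theorem \ref{main2} therefore follows from Theorem \ref{bochner} and Proposition \ref{free}. The converse is proved in Subsection \ref{examples}.

\section{The Poisson equation on the universal cover}\label{analysis}

It remains to prove Proposition \ref{primitive} and to construct the examples. We use an elliptic counterpart of the Feynman-Kac estimate in \cite{dL}, which accommodates exponential weights easily.

\subsection{Barriers}\label{barriers}

The next statement is standard; for closed manifolds see \cite[Section 2]{ELR}.

\begin{proposition}\label{ground}
The pair $(\alpha,\beta)$ is s.s.p.\ if and only if $\lambda(\alpha,\beta)>0$. In this case there are a constant $a>0$ and a smooth function $u>0$ on $M$ with $\Delta_0u+\alpha u\geq2au$ on $M$ and $\nu u\leq(\beta-2a)u$ on $\partial M$.
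\end{proposition}

\begin{proof}
Suppose first that $\alpha$ and $\beta$ are smooth. Then (\ref{lambda}) has a smooth positive minimizer $u$, which satisfies $\Delta_0u+\alpha u=\lambda u$ and $\nu u=\beta u$. By It\^o's formula, and since $l^t$ has exponential moments of all orders,
\[
u(x^t)\exp\left(\frac{\lambda t}{2}-\frac12\int_0^t\alpha(x^s)ds-\int_0^t\beta(x^s)dl^s\right)
\]
is a martingale. As $u$ is bounded above and away from zero, the left-hand side of (\ref{ssp}) equals $-\lambda/2$. Both quantities are monotone in $(\alpha,\beta)$, and by the trace inequality $\lambda$ is continuous under uniform convergence. So the equality extends to continuous pairs. For the last assertion, take the minimizer for a smooth pair $\alpha'<\alpha$, $\beta'<\beta$ with $\lambda(\alpha',\beta')>0$.
\end{proof}

Assume that $(r_{(q)},\rho_{(q)})$ is s.s.p. Lift the corresponding function $u$ to $\wM$ and set $w_s=ue^{s\sd}$. Since $\nabla\sd$ and $\Delta_0\sd$ are bounded, we can fix $\epsilon>0$ such that, for $0\leq s\leq2\epsilon$,
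\begin{equation}\label{barrier}
\Delta_0w_s+r_{(q)}w_s\geq aw_s\ \text{ on }\wM,\qquad \nu w_s<\rho_{(q)}w_s\ \text{ on }\partial\wM.
\end{equation}

A form $\eta$ is \emph{absolute} if $\nu\lrcorner\,\eta=0$ and $\nu\lrcorner\, d\eta=0$ on the boundary. Let $e_1,\dots,e_q$ be orthonormal principal directions, with principal curvatures $\rho_1,\dots,\rho_q$. Expanding $d\eta(\nu,e_1,\dots,e_q)=0$ and differentiating $\nu\lrcorner\,\eta=0$ along the boundary gives
\[
(\nabla_\nu\eta)(e_1,\dots,e_q)=(\rho_1+\dots+\rho_q)\,\eta(e_1,\dots,e_q),
\]
as in \cite[Proposition 5.1]{dL}. Hence an absolute $q$-form satisfies $\nu|\eta|\geq\rho_{(q)}|\eta|$ at boundary points where $\eta\neq0$. In what follows, conditions at infinity are void if $\wM$ is compact.

\begin{proposition}\label{maximum}
Let $0\leq s\leq2\epsilon$ and $\kappa,b\geq0$. Let $\eta$ be a smooth absolute $q$-form on $\wM$ such that $|\eta|/w_s\to0$ at infinity and $|(\Delta_q+\kappa)\eta|\leq bw_s$. Then $|\eta|\leq(b/a)w_s$.
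\end{proposition}

\begin{proof}
If $\eta\neq0$, then $|\eta|/w_s$ attains a positive maximum $m$ at some point $x$. The function $h=|\eta|-mw_s$ is non-positive, smooth near $x$ and zero at $x$. If $x$ were on the boundary, then (\ref{barrier}) would give $\nu h>\rho_{(q)}h=0$ at $x$, which is impossible at a maximum. So $x$ is interior and $\Delta_0h(x)\geq0$. By the Weitzenb\"ock formula and Kato's inequality,
\[
\Delta_0|\eta|+r_{(q)}|\eta|\leq|(\Delta_q+\kappa)\eta|
\]
near $x$. Thus, at $x$,
\[
maw_s\leq m(\Delta_0+r_{(q)})w_s\leq(\Delta_0+r_{(q)})|\eta|\leq bw_s.\qedhere
\]
\end{proof}

\subsection{Equivariant primitives}\label{poisson}

We use two standard facts about the absolute boundary problem; see \cite[Chapter 5]{T} and \cite{S}. First, it defines a non-negative self-adjoint realization of $\Delta_q$ in $L^2$. Second, it is elliptic. Solutions with smooth data are therefore smooth up to the boundary, and for each $k$ there are $k'$ and $C$ such that absolute forms satisfy
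\begin{equation}\label{elliptic}
|\nabla^k\eta(x)|\leq C\left(\|\eta\|_{L^2(B(x,1))}+\|(\Delta_q+\kappa)\eta\|_{C^{k'}(B(x,1))}\right),\qquad0\leq\kappa\leq1.
\end{equation}
The constant does not depend on $x\in\wM$, because $\Gamma$ acts cocompactly.

\begin{proposition}\label{iso}
With $\epsilon$ as in (\ref{barrier}), $\Delta_q$ maps the absolute forms in $\mathcal E^q_\epsilon$ bijectively onto $\mathcal E^q_\epsilon$. Its inverse $\mathcal G$ is continuous and $\Gamma$-equivariant.
\end{proposition}

\begin{proof}
Injectivity is Proposition \ref{maximum} with $s=2\epsilon$ and $b=\kappa=0$.

For surjectivity, let $\omega\in\mathcal E^q_\epsilon$, say $|\omega|\leq bw_\epsilon$. Choose smooth compactly supported functions $0\leq h_j\leq1$ which are eventually equal to $1$ on each compact set. Let $\eta_j\in L^2$ be the absolute solution of $(\Delta_q+1/j)\eta_j=h_j\omega$. By (\ref{elliptic}), $\eta_j$ tends to zero at infinity, so Proposition \ref{maximum} gives $|\eta_j|\leq(b/a)w_\epsilon$. By (\ref{elliptic}) again, a subsequence converges smoothly on compact sets to an absolute form $\eta$ with $\Delta_q\eta=\omega$ and $|\eta|\leq(b/a)w_\epsilon$. A last application of (\ref{elliptic}) shows that $\eta\in\mathcal E^q_\epsilon$.

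Continuity of $\mathcal G$ follows from the open mapping theorem, and equivariance from uniqueness.
\end{proof}

We can now prove Proposition \ref{primitive}, with $S=d^\star\mathcal G$. Let $\omega\in\mathcal E_\epsilon^q$ be closed, put $\eta=\mathcal G\omega$, and consider
\[
\zeta=\omega-dd^\star\eta=d^\star d\eta\in\mathcal E^q_\epsilon.
\]
This form is closed and co-closed. The condition $\nu\lrcorner\, d\eta=0$ says that $\star d\eta$ pulls back to zero on the boundary. So does $d{\star}d\eta$, which means that $\nu\lrcorner\,\zeta=0$. Hence $\zeta$ is absolute and harmonic, and it vanishes by Proposition \ref{iso}. Thus $dS\omega=\omega$, as required.

\subsection{Examples with prescribed fundamental group}\label{examples}

We use an explicit version, for round spheres, of the connected sum construction in \cite{MW}.

\begin{proposition}\label{neck}
For $k\geq4$ and $0<\tau<\pi/2$ there is a metric $dt^2+\varphi(t)g_{\mathbb S^{k-1}}$ on $[-\tau,\tau]\times\mathbb S^{k-1}$ with $R_2>0$, where $\varphi$ is even and equals $\sin^2t$ near $\pm\tau$.
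\end{proposition}

\begin{proof}
The radial and tangential sectional curvatures $K_0$ and $K_1$ of such a metric satisfy
\[
K_1=\frac{4\varphi-\varphi'^2}{4\varphi^2},\qquad K_0+K_1=\frac{2-\varphi''}{2\varphi},
\]
and the eigenvalues of $R_2$ are $(k-2)(K_0+K_1)$ and $2K_0+2(k-3)K_1$. It therefore suffices to have $\varphi'^2<4\varphi$ and $\varphi''<2$. Take $\varphi=\sin^2t+c\,\psi(t)\cos^2t$, where $\psi\geq0$ is an even cutoff equal to $1$ for $|t|\leq\tau/2$ and to $0$ near $\pm\tau$. For $|t|\leq\tau/2$ we have $\varphi=c+(1-c)\sin^2t$, and both inequalities hold if $0<c<1$. For $\tau/2\leq|t|\leq\tau$ they hold when $c=0$, hence for small $c$.
\end{proof}

Let $\Gamma$ be finitely generated and virtually free. It acts cocompactly, with finite stabilizers, on a locally finite tree $T$ \cite{KPS}. After subdividing, we may assume that the endpoints of each edge lie in different orbits. Let $\pi:\Gamma\to Q$ be a finite quotient with free kernel, so that $\pi$ is injective on stabilizers. Let $\mathbb S$ be the unit sphere in the sum of five copies of the regular representation of $Q$. Its dimension is at least four.

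For a subgroup $L\subset Q$, the points $(\#L)^{-1/2}(\cos\theta\,1_L,\sin\theta\,1_L,0,0,0)$, $0<\theta<\pi/2$, have stabilizer $L$ and lie in distinct orbits. We can thus assign to each edge $e$ of $T$, equivariantly, a point $p_e\in\mathbb S$ with stabilizer $\pi(\Gamma_e)$, in such a way that different orbits of edges give different orbits of points. Distinct edges at a vertex $v$ then give distinct points. Indeed, if $p_e=p_{e'}$ then $e'=\gamma e$ for some $\gamma\in\Gamma_v$ with $\pi(\gamma)\in\pi(\Gamma_e)$, and so $\gamma\in\Gamma_e$.

Take one copy of $\mathbb S$ for each vertex of $T$. For each edge $e$, remove the ball of a fixed small radius $\tau$ around $p_e$ from the two corresponding copies, and insert the neck of Proposition \ref{neck} using polar coordinates at $p_e$. The result is a simply connected manifold $Y$ with $R_2>0$, on which $\Gamma$ acts properly, cocompactly and isometrically.

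To make the action free, embed $Q$ in $K={\rm SU}(N)$ for some $N\geq2$, and give $K$ a bi-invariant metric. Then ${\rm Ric}^K>0$. Also $R_2^K>0$, because it is a positive multiple of the Casimir operator on $\wedge^2\mathfrak k^*$, a representation without invariant vectors. The Weitzenb\"ock operator on $2$-forms of $Y\times K$ is
\[
R_2^Y\oplus({\rm Ric}^Y\otimes1+1\otimes{\rm Ric}^K)\oplus R_2^K,
\]
which is positive once $K$ is scaled to be small enough. Let $\Gamma$ act diagonally, by left translation on $K$. An element with a fixed point has finite order and lies in the free group $\ker\pi$, so the action is free. Thus $(Y\times K)/\Gamma$ is a closed manifold with $R_2>0$ and fundamental group $\Gamma$. By the same product formula, its product with a small three-dimensional hemisphere has $R_2>0$ and totally geodesic boundary. This finishes the proof of Theorem \ref{main2}.

\end{document}
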